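\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\shat}{\hat{\mathbf{s}}}
\newcommand{\shathat}{\hat{\hat{\mathbf{s}}}}
\newcommand{\Sh}{\hat{\Sigma}}
\newcommand{\rvx}{\mathbf{x}}
\newcommand{\rvy}{\mathbf{y}}
\newcommand{\rvz}{\mathbf{z}}
\newcommand{\rve}{\mathbf{e}}
\newcommand{\rvm}{\mathbf{m}}
\newcommand{\rvd}{\boldsymbol{\delta}}
\newcommand{\rvn}{\boldsymbol{\nu}}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\diag}{diag}

\title{Feedback Capacity of Stationary Gaussian Channels:\\
A Short Proof of Component Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback capacity of a Gaussian channel with colored state-space noise is the value of a finite-dimensional convex optimization. Fay and Sabag recently proved that no optimizer spends power on the feedback-independent component of the input. Their proof passes to the maximal solution of an algebraic Riccati equation, analyzes the kernel of that solution, and then perturbs it. We replace the first two stages by one elementary inequality that holds at every feasible point. Applied to a counterexample of largest rank, it shows directly that their perturbation is admissible. The resulting proof of the full theorem takes under a page and uses only Schur complements. The Riccati equation is no longer needed in the proof, and we show as a consequence of the theorem that every optimizer satisfies it.
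\end{abstract}

\section{Introduction}\label{sec:intro}
The channel studied in this paper is
\begin{equation}\label{eq:channel}
    \rvy_i=\rvx_i+\rvz_i,\qquad i=1,2,\ldots,
\end{equation}
with real inputs $\rvx_i$ and additive colored Gaussian noise (ACGN) $\{\rvz_i\}$. Each input may depend on the message and on the earlier outputs $\rvy^{i-1}$, and the average input power is at most $P$. The supremum of the achievable rates is the feedback capacity $C_{\mathrm{FB}}(P)$.

\subsection{Component removal for the ACGN channel}
Cover and Pombra \cite{CP} showed that it suffices to consider inputs with two components: a strictly causal linear function of the noise, and a Gaussian process independent of the noise. For stationary noise with power spectral density (PSD) $S_Z$, Kim \cite{Kim} showed that both can be taken stationary, so that
\begin{equation}\label{eq:Kim}
    C_{\mathrm{FB}}(P)=\sup_{S_V,B}\ \frac12\int_{-\pi}^{\pi}
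    \log\frac{S_V+|1+B|^2S_Z}{S_Z}\,\frac{d\omega}{2\pi}.
\end{equation}
Here $S_V\ge0$, the filter $B$ is strictly causal, and $\int_{-\pi}^{\pi}(S_V+|B|^2S_Z)\frac{d\omega}{2\pi}\le P$. Kim also stated that one may set $S_V\equiv0$, and deduced the optimality of a generalization of the Schalkwijk--Kailath (SK) scheme \cite{SK}. Derpich and {\O}stergaard \cite{DO} later found that the argument for removing $S_V$ is flawed.

Two repairs have appeared. Fay and Sabag \cite{FS} work with the convex formulation for state-space noise due to Sabag, Kostina, and Hassibi \cite{SKH} (see also \cite{Gattami}), in which the feedback-independent component has a variance $M$. Their main theorem states that $M=0$ at every optimizer, and its proof has three stages. The first invokes the existence theorem for maximal solutions of algebraic Riccati equations \cite[Lem.~E.3.2]{KSH} to reach an optimizer whose Riccati constraint is tight \cite[Lem.~2]{FS}. The second uses tightness to factor that constraint and to analyze the kernel of the optimizer when $M>0$ \cite[Lem.~4]{FS}. The third improves the optimizer by a perturbation built from a controllability Gramian \cite[Lems.~1 and~3]{FS}.

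Su, Xu, and Han \cite{SXH} work with \eqref{eq:Kim} itself. Using Blaschke products and Beurling's theorem, they prove that setting $S_V\equiv0$ preserves the supremum whenever $\log S_Z$ is integrable. For nonwhite rational PSDs, they also deduce from Kim's optimality conditions that any maximizer has $S_V\equiv0$. Their results cover more spectra, but they rest on Hardy-space theory and concern a different optimization, which has no maximizer when a rational $S_Z$ has a zero on the unit circle \cite[Thm.~2.4]{SXH}.

\subsection{Contribution}
We give a short proof of the Fay--Sabag theorem with the same hypotheses and conclusion. In particular, it covers all optimizers and nonminimal realizations. It rests on the following observation. Let $\Psi_Y$ be the variance of the output innovation. A fraction $M/\Psi_Y$ of this variance is unrelated to the noise state, so observing the output leaves at least the same fraction of the decoder's uncertainty about the next state, in every direction. This is inequality \eqref{eq:key} below. It holds at every feasible point, so no Riccati equation has to be solved, and it gives the range inclusion needed for the perturbation without a kernel analysis.

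The final perturbation \eqref{eq:perturbation} is due to Fay and Sabag, and we use it unchanged. What is new is the use of \eqref{eq:key}, at a counterexample of largest rank, in place of their first two stages. The supporting devices are familiar. Solutions of largest rank are a standard tool in semidefinite programming. Monotonicity of the Riccati recursion is classical, and the existence of a Riccati-tight optimizer was already shown in \cite{SKH}. A link between $M>0$ and a nonsingular error covariance appears in \cite{Gattami}; see \cite[Rem.~1]{SKH}.

\paragraph*{Notation}
Bold letters are random, and $\rvy^{n}=(\rvy_1,\ldots,\rvy_n)$. We write $X^\dagger$ for the Moore--Penrose inverse, $\succeq$ for the positive semidefinite order, and $\diag(X,Y)$ for a block-diagonal matrix.

\paragraph*{Organization}
Section~\ref{sec:setting} recalls the model and the optimization. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusions} contains closing remarks.

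\section{The noise model and the capacity optimization}\label{sec:setting}
This section fixes the setting, which is that of \cite[Sec.~II]{FS}.

\subsection{State-space noise and its observer form}
The noise is generated by
\begin{equation}\label{eq:ssm}
    \mathbf s_{i+1}=F\mathbf s_i+G\mathbf u_i,\qquad
    \rvz_i=H\mathbf s_i+\mathbf r_i,
\end{equation}
with $F\in\mathbb R^{d\times d}$ and $H\in\mathbb R^{1\times d}$. The pairs $(\mathbf u_i,\mathbf r_i)$ are i.i.d.\ centered Gaussian vectors, independent of the Gaussian initial state, and $\mathbf r_i$ has positive variance. The initial covariance is taken to dominate the steady-state error covariance of the Kalman filter for \eqref{eq:ssm}. The gain and the innovation variance of that filter then converge to constants $K_p\in\mathbb R^{d}$ and $\Psi>0$, and in steady state
\begin{equation}\label{eq:observer}
    \shat_{i+1}=F\shat_i+K_p\rve_i,\qquad \rvz_i=H\shat_i+\rve_i.
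\end{equation}
Here $\shat_i$ is the encoder's prediction of $\mathbf s_i$ from the past noise, and the innovations $\rve_i\sim\mathcal N(0,\Psi)$ are i.i.d. Only $F,H,K_p,\Psi$ enter our arguments.

\begin{assumption}\label{ass:stable}
All eigenvalues of $F$ lie in the open unit disk.
\end{assumption}
\begin{assumption}\label{ass:colored}
In steady state, the noise is not white.
\end{assumption}

By Assumption~\ref{ass:stable}, the Gramian $\Xi:=\sum_{k\ge0}(F^kK_p)(F^kK_p)^\top$ converges. It satisfies
\begin{equation}\label{eq:gramian}
    \Xi-F\Xi F^\top=K_pK_p^\top,\qquad H\Xi H^\top>0.
\end{equation}
The inequality holds because $\Psi H\Xi H^\top$ is the stationary variance of $H\shat_i=\rvz_i-\rve_i$, and the noise would be white if this variance vanished.

\subsection{Capacity optimization and input law}
For $\Gamma\in\mathbb R^{1\times d}$ and a symmetric $\Sh\in\mathbb R^{d\times d}$, put
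\begin{align*}
    W&:=F\Sh F^\top+\Psi K_pK_p^\top,\\
    b&:=F\Gamma^\top+F\Sh H^\top+\Psi K_p,\\
    \Psi_Y&:=P+2\Gamma H^\top+H\Sh H^\top+\Psi.
\end{align*}
The capacity formula of \cite[Thm.~2]{SKH}, as used in \cite{FS}, reads\footnote{The formula is stated in \cite{SKH} for a stabilizing noise filter, and is adopted in \cite{FS} under the assumptions above. We use it only to identify the optimal value with $C_{\mathrm{FB}}(P)$.}
\begin{equation}\label{eq:opt}
    C_{\mathrm{FB}}(P)=\max_{\Gamma,\Sh}\ \frac12\log\frac{\Psi_Y}{\Psi}
    \quad\text{s.t.}\quad
    Q:=\begin{pmatrix}P&\Gamma\\ \Gamma^\top&\Sh\end{pmatrix}\succeq0,\quad
    \mathcal L(Q):=\begin{pmatrix}W-\Sh&b\\ b^\top&\Psi_Y\end{pmatrix}\succeq0.
\end{equation}
The capacity-achieving stationary law associated with an optimizer is \cite[Sec.~IV-A]{SKH}
\begin{equation}\label{eq:law}
    \rvx_i=\Gamma\Sh^\dagger(\shat_i-\shathat_i)+\rvm_i,\qquad
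    \rvm_i\sim\mathcal N(0,M),\qquad M:=P-\Gamma\Sh^\dagger\Gamma^\top.
\end{equation}
The i.i.d.\ sequence $\{\rvm_i\}$, which is independent of the noise, is the feedback-independent component. The decoder's prediction $\shathat_i$ of $\shat_i$ is updated by
\begin{equation}\label{eq:decoder}
    \shathat_{i+1}=F\shathat_i+K_Y(\rvy_i-H\shathat_i),\qquad K_Y:=b/\Psi_Y.
\end{equation}

\section{Main result}\label{sec:main}
The following is \cite[Thm.~1]{FS}.

\begin{theorem}[Component removal]\label{thm:main}
Under Assumptions~\ref{ass:stable} and~\ref{ass:colored}, every optimizer $(\Gamma,\Sh)$ of \eqref{eq:opt} has
\[
    M=P-\Gamma\Sh^\dagger\Gamma^\top=0.
\]
The capacity-achieving stationary law of every optimizer is therefore
\begin{equation}\label{eq:law0}
    \rvx_i=\Gamma\Sh^\dagger(\shat_i-\shathat_i).
\end{equation}
\end{theorem}

\subsection{The optimal input as a function of the noise}
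The next statement is a consequence of Theorem~\ref{thm:main} and plays no part in its proof. It verifies the law \eqref{eq:law0} directly, for every optimizer, and connects it to \eqref{eq:Kim}. We take \eqref{eq:observer} to be stationary and indexed by $i\in\mathbb Z$.

\begin{proposition}[Noise-driven input]\label{prop:input}
Let $(\Gamma,\Sh)$ be any optimizer of \eqref{eq:opt}, and set $L:=\Gamma\Sh^\dagger$, $F_Y:=F-K_Y(H+L)$, and $g:=K_p-K_Y$. Then:
\begin{enumerate}
\item[(i)] The Riccati equation $\Sh=W-bb^\top/\Psi_Y$ holds.
\item[(ii)] The series $\rvd_i:=\sum_{k\ge0}F_Y^kg\,\rve_{i-1-k}$ converges in mean square and has covariance $\Sh$.
\item[(iii)] The processes $\rvx_i:=L\rvd_i$ and $\shathat_i:=\shat_i-\rvd_i$ satisfy \eqref{eq:decoder}, \eqref{eq:law0}, and $\mathbb E[\rvx_i^2]=P$. Moreover, $\rvn_i:=\rvy_i-H\shathat_i$ has variance $\Psi_Y$, and $(\rvd_i,\rvn_i)$ is independent of $\{\rvn_j\}_{j<i}$.
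\end{enumerate}
\end{proposition}

By \eqref{eq:decoder} and Assumption~\ref{ass:stable}, $\shathat_i$ and all outputs before time $i$ are linear functions of $\{\rvn_j\}_{j<i}$. Part (iii) thus gives $\shathat_i=\mathbb E[\shat_i\mid\shathat_1,\rvy^{i-1}]$ for $i\ge1$. It also shows that the entropy rate of the output exceeds that of the noise by at least $\frac12\log(\Psi_Y/\Psi)=C_{\mathrm{FB}}(P)$. By (ii), this rate is attained by an input in the closed linear span of the past innovations, and hence of the past noise. This is the conclusion $S_V\equiv0$ drawn in \cite{FS}. It applies to every nonwhite rational PSD, since a minimal realization of the outer spectral factor has the form \eqref{eq:observer}.

For Riccati-tight optimizers, (ii) is obtained in \cite{FS} from a modal analysis \cite[Lem.~5]{FS}. Part (i) shows that there are no other optimizers.

\section{Proofs}\label{sec:proofs}
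\subsection{Notation}
We identify a pair $(\Gamma,\Sh)$ with its matrix $Q$. Define the order-preserving affine map
\begin{equation}\label{eq:N}
    N(Q):=\begin{pmatrix}0&F\\1&H\end{pmatrix}Q\begin{pmatrix}0&F\\1&H\end{pmatrix}^{\!\top}
    +\Psi\binom{K_p}{1}\binom{K_p}{1}^{\!\top}
    =\begin{pmatrix}W&b\\ b^\top&\Psi_Y\end{pmatrix}.
\end{equation}
The constraints in \eqref{eq:opt} are $Q\succeq0$ and $N(Q)\succeq\diag(\Sh,0)$, and the objective is nondecreasing in $Q$. For feasible $Q$ we have $\Psi_Y\ge\Psi>0$. We then define
\[
    \Sh^+:=W-bb^\top/\Psi_Y,
\]
and let $Q^+$ be the matrix $Q$ with $\Sh$ replaced by $\Sh^+$.

We use two standard facts. First, $X\succeq Y\succeq0$ implies $\Range(Y)\subseteq\Range(X)$. Second, a symmetric matrix $\left(\begin{smallmatrix}X&Y\\Y^\top&Z\end{smallmatrix}\right)$ is positive semidefinite if and only if $Z\succeq0$, $Y=YZ^\dagger Z$, and $X\succeq YZ^\dagger Y^\top$ \cite{Albert}. For feasible $Q$, this Schur complement criterion gives
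\begin{equation}\label{eq:schur}
    Q\succeq\diag(\mu,0)\iff\mu\le M,\qquad\quad
    N(Q)\succeq\diag(X,0)\iff X\preceq\Sh^+ .
\end{equation}
In particular, $M\ge0$, and $M$ is nondecreasing in $Q$.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{lemma}\label{lem:step}
If $Q$ is feasible, then $Q^+$ is feasible, $Q^+\succeq Q$, and
\begin{equation}\label{eq:key}
    \Sh^+\succeq\frac{M}{\Psi_Y}\bigl(F\Sh F^\top+\Psi K_pK_p^\top\bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there are optimizers with $M>0$. Choose one for which $\Sh$ has the largest rank, and let $\mathcal V:=\Range(\Sh)$. By Lemma~\ref{lem:step}, $Q^+\succeq Q$ is also an optimizer with $M>0$, so $\Range(\Sh^+)=\mathcal V$. Now \eqref{eq:key} gives $F\mathcal V\subseteq\mathcal V$ and $K_p\in\mathcal V$, and therefore $\Range(\Xi)\subseteq\mathcal V$.

Since $Q\succeq\diag(M,0)$, the range of $Q$ contains $\binom10$, and so it equals $\mathbb R\times\mathcal V$. Following \cite{FS}, put
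\begin{equation}\label{eq:perturbation}
    Q_\varepsilon:=Q+\varepsilon\begin{pmatrix}0&H\Xi\\ \Xi H^\top&-\Xi\end{pmatrix}.
\end{equation}
The added matrix is symmetric and has its range in $\mathbb R\times\mathcal V$, where $Q$ is positive definite. Hence $Q_\varepsilon\succeq0$ for small $\varepsilon>0$. The perturbation preserves $P$ and $\Gamma^\top+\Sh H^\top$, and thus also $b$. By \eqref{eq:gramian},
\[
    \mathcal L(Q_\varepsilon)=\mathcal L(Q)
    +\varepsilon\diag\bigl(\Xi-F\Xi F^\top,\ H\Xi H^\top\bigr)\succeq0 .
\]
So $Q_\varepsilon$ is feasible, and $\Psi_Y$ has increased by $\varepsilon H\Xi H^\top>0$. This contradicts optimality. Thus $M=0$ at every optimizer, and \eqref{eq:law} reduces to \eqref{eq:law0}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Feasibility and \eqref{eq:schur} give $\Sh^+\succeq\Sh$. Hence $Q^+\succeq Q\succeq0$ and $N(Q^+)\succeq N(Q)\succeq\diag(\Sh^+,0)$, so $Q^+$ is feasible. Next, $Q-\diag(M,0)\succeq0$ implies
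\[
    \begin{pmatrix}W&b\\ b^\top&\Psi_Y-M\end{pmatrix}=N\bigl(Q-\diag(M,0)\bigr)\succeq0 .
\]
Therefore $bb^\top\preceq(\Psi_Y-M)W$, and $\Sh^+=W-bb^\top/\Psi_Y\succeq(M/\Psi_Y)W$.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}\label{rem:unstable}
The two assumptions served only to supply a matrix $\Xi$ with range in $\mathcal V$ such that $\Xi\succeq F\Xi F^\top$ and $H\Xi H^\top>0$. Suppose instead that $(F,K_p)$ is controllable, and that $Fu=\lambda u$ for some $u\in\mathbb C^d$ with $|\lambda|\le1$ and $Hu\ne0$. Then $\mathcal V=\mathbb R^d$, and $\operatorname{Re}(uu^*)$ has the three properties. (This direction is used for $|\lambda|=1$ in \cite[Lem.~5]{FS}.) Every optimizer of \eqref{eq:opt} again has $M=0$, whatever the other eigenvalues of $F$ are.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:input}}
By Theorem~\ref{thm:main}, every optimizer satisfies $L\Sh L^\top=P$, in addition to $L\Sh=\Gamma$. Hence
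\begin{equation}\label{eq:factor}
    Q=\binom{L}{I}\Sh\binom{L}{I}^{\!\top},\qquad
    N(Q)=\binom{F}{H+L}\Sh\binom{F}{H+L}^{\!\top}+\Psi\binom{K_p}{1}\binom{K_p}{1}^{\!\top}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:input}]
\emph{(i)} Let $Q_0:=Q$ and $Q_{k+1}:=Q_k^+=Q_k+\diag(0,S_k)$. By Lemma~\ref{lem:step}, $S_k\succeq0$ and all the $Q_k$ are optimizers. They share the same $\Psi_Y$, so $HS_kH^\top=0$, that is, $HS_k=0$. They therefore share the same $b$, and $S_{k+1}=FS_kF^\top$. Thus $Q_k$ converges to the optimizer
\[
    Q_\infty=Q+\diag(0,D),\qquad D:=\sum_{k\ge0}F^kS_0(F^k)^\top ,
\]
where $HD=0$ and $\Range(D)$ is $F$-invariant. It suffices to show that $D=0$.

Let $\Sh_\infty$ and $L_\infty$ correspond to $Q_\infty$, and put $F_p:=F-K_p(H+L_\infty)$. By \eqref{eq:factor}, the row vector $(1,\,-L_\infty)$ annihilates $Q_\infty\succeq\diag(0,D)$, so $L_\infty D=0$. Hence $F_p^kD=F^kD\to0$. It follows that $\Pi D=D$, where $\Pi$ is the spectral projector of $F_p$ for its eigenvalues in the open unit disk. Multiplying $N(Q_\infty)\succeq\diag(\Sh_\infty,0)$ by $(I,\,-K_p)$ on the left and by its transpose on the right, and using \eqref{eq:factor}, gives $F_p\Sh_\infty F_p^\top\succeq\Sh_\infty$. Consequently,
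\[
    0\preceq D=\Pi D\Pi^\top\preceq\Pi\Sh_\infty\Pi^\top
    \preceq(\Pi F_p^k)\Sh_\infty(\Pi F_p^k)^\top\longrightarrow0 .
\]

\emph{(ii)} By (i) and \eqref{eq:N}, $(I,\,-K_Y)N(Q)=(\Sh,\,0)$. In view of \eqref{eq:factor}, this says that
\begin{equation}\label{eq:two}
    \Sh=F_Y\Sh F^\top+\Psi gK_p^\top,\qquad 0=F_Y\Sh(H+L)^\top+\Psi g .
\end{equation}
Multiply the second identity on the right by $K_Y^\top$ and subtract it from the first. This gives $\Sh=F_Y\Sh F_Y^\top+\Psi gg^\top$, and so, for every $n$,
\begin{equation}\label{eq:iterate}
    \Sh=F_Y^n\Sh(F_Y^n)^\top+\Psi\sum_{k=0}^{n-1}(F_Y^kg)(F_Y^kg)^\top .
\end{equation}
Thus $\{F_Y^kg\}$ is square-summable and $\{F_Y^n\Sh\}$ is bounded. Since $F^n\to0$, iterating the first identity in \eqref{eq:two} now yields $\Sh=\Psi\sum_{k\ge0}(F_Y^kg)(F^kK_p)^\top$. The columns of $\Sh$ therefore lie in the span of the vectors $F_Y^kg$, which implies $F_Y^n\Sh\to0$. Letting $n\to\infty$ in \eqref{eq:iterate} proves (ii).

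\emph{(iii)} We have $\rvd_{i+1}=F_Y\rvd_i+g\rve_i$ and $\rvn_i=(H+L)\rvd_i+\rve_i$. Subtracting the first recursion from \eqref{eq:observer} gives \eqref{eq:decoder}, and \eqref{eq:law0} holds by definition. The two variances follow from (ii) and \eqref{eq:factor}. The second identity in \eqref{eq:two} states that $\rvd_{j+1}$ is uncorrelated with $\rvn_j$. For $i>j$, the pair $(\rvd_i,\rvn_i)$ is a linear function of $\rvd_{j+1},\rve_{j+1},\ldots,\rve_i$, so it is uncorrelated with $\rvn_j$ as well. All these variables are jointly Gaussian, and independence follows.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Component removal for state-space noise has an elementary explanation. An independent input component keeps the decoder uncertain about every reachable direction of the noise state, and the encoder can trade some of that uncertainty for a larger correlation with the noise. The proof does not need the Riccati equation, which holds automatically at every optimizer. In particular, the SK construction of \cite[Sec.~III-A]{FS} can start from any optimizer without first solving that equation.

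The argument is finite-dimensional and does not address the nonrational spectra treated in \cite{SXH}. For nonstationary noise, Remark~\ref{rem:unstable} shows that a controllable and observable model can have an optimizer with $M>0$ only if all eigenvalues of $F$ lie outside the closed unit disk. The numerical example in \cite[Sec.~IV-A]{SKH} indicates that both $M=0$ and $M>0$ occur in that case.

\begin{thebibliography}{10}
\bibitem{CP}
T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, pp.~37--43, 1989.

\bibitem{Kim}
Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~57--85, 2010.

\bibitem{SK}
J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback---Part I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, pp.~172--182, 1966.

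\bibitem{DO}
M.~Derpich and J.~{\O}stergaard, ``Comments on `Feedback capacity of stationary Gaussian channels','' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~3, pp.~1848--1851, 2024.

\bibitem{FS}
D.~Fay and O.~Sabag, ``Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk--Kailath scheme,'' arXiv:2609.12069, 2026.

\bibitem{SKH}
O.~Sabag, V.~Kostina, and B.~Hassibi, ``Feedback capacity of MIMO Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~10, pp.~6121--6136, 2023.

\bibitem{Gattami}
A.~Gattami, ``Feedback capacity of Gaussian channels revisited,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~3, pp.~1948--1960, 2019.

\bibitem{KSH}
T.~Kailath, A.~H. Sayed, and B.~Hassibi, \emph{Linear Estimation}. Prentice Hall, 2000.

\bibitem{SXH}
J.~Su, Y.~Xu, and G.~Han, ``Variational characterization of Gaussian feedback capacity: Approximation and attainment,'' arXiv:2609.15977, 2026.

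\bibitem{Albert}
A.~Albert, ``Conditions for positive and nonnegative definiteness in terms of pseudoinverses,'' \emph{SIAM J. Appl. Math.}, vol.~17, no.~2, pp.~434--440, 1969.
\end{thebibliography}

\end{document}
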